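\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\syl}{syl}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sm}{\smallsetminus}

\title{Maximal subgroups in spinal groups and branch $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which spinal groups built from regular actions of finite $p$-groups belong to the class $\MF$ of groups whose maximal subgroups all have finite index. Neither periodicity nor a branch structure is assumed, and the only obstruction is an explicit pattern in the defining data. The pattern is absent from periodic constant spinal groups and periodic \v Suni\'c groups, but not from all periodic groups: for every prime $p$ we construct a self-similar just-infinite branch $p$-group with a maximal subgroup of infinite index. For periodic constant spinal groups with arbitrary rooted group, we extend the criterion of Garciarena and Petschick.
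\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

A group lies in the class $\MF$ if each of its maximal subgroups has finite index. A finitely generated linear group has this property exactly when it is virtually soluble \cite{MS81}. For finitely generated branch groups no comparable description is known, and both behaviours occur.

Pervova \cite{Per00,Per05} proved that the periodic Grigorchuk groups and the periodic GGS groups of prime degree lie in $\MF$. Her method was extended to periodic multi-GGS groups and their relatives \cite{AKT16,KT18} and to non-periodic GGS groups of prime degree \cite{FT22}. The widest criterion so far is due to Garciarena and Petschick \cite{GP24} and concerns constant spinal groups. It requires a strong form of periodicity, a nilpotent and `compatible' directed group, and sufficiently many `filling' directed elements.

The first finitely generated branch groups outside $\MF$ were found by Bondarenko \cite{Bon10}. Explicit maximal subgroups of infinite index were given by Francoeur and Garrido \cite{FG18} in non-periodic \v Suni\'c groups on the binary tree, and by Garciarena and Petschick \cite{GP24} in certain periodic groups. Further examples appear in \cite{Pet25,RT26}. None of these groups is a $p$-group. That case is of particular interest, because Passman asked whether all maximal subgroups of a finitely generated residually finite $p$-group are normal \cite[Problem~18.81]{KM}.

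We work with the spinal groups of \cite{BGS03} whose rooted groups act regularly. Such a group is given by non-trivial finite groups $D,R_0,R_1,\dots$ and homomorphisms $\omega_{n,x}\colon D\to R_{n+1}$, one for each $n\geq0$ and $x\in R_n\sm\{e\}$, subject to two conditions.
\begin{itemize}
\item[(Gen)] For each $n$, the images of the $\omega_{n,x}$ generate $R_{n+1}$.
\item[(Ker)] For each $d\in D\sm\{1\}$ there are infinitely many $n$ such that $\omega_{n,x}(d)\neq1$ for some $x$.
\end{itemize}
The \emph{spinal group} $G=\langle R_0\cup D\rangle$ acts on the tree of words $x_0x_1\cdots x_{n-1}$ with $x_k\in R_k$. The group $R_0$ multiplies the first letter from the left. An element $d\in D$ multiplies the letter following a prefix $e^nx$, $x\neq e$, by $\omega_{n,x}(d)$ and changes nothing else. We call $D$ the \emph{directed group} and the $R_n$ the \emph{rooted groups}. If $R_n$ and $\omega_{n,x}$ do not depend on $n$, we obtain the \emph{constant} spinal groups of \cite{GP24}.

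\begin{definition}\label{def:exc}
The spinal group $G$ is \emph{exceptional} if there are an element $d\in D$, non-trivial subgroups $D_1,\dots,D_s$ generating $D$, and, for all $n$ from some $n_0$ on, distinct elements $x_{n,1},\dots,x_{n,s}\in R_n\sm\{e\}$ such that
\begin{itemize}
\item[(E1)] $\omega_{n,x}(D_i)=1$ whenever $x\neq x_{n,i}$, and
\item[(E2)] $x_{n+1,i}=\omega_{n,x_{n,i}^{-1}}(d)^{(-1)^n}$.
\end{itemize}
\end{definition}

\subsection*{Results on containment in $\MF$}

Our main result settles the case in which the rooted groups are $p$-groups.

\begin{thm}\label{thm:main}
Let $p$ be a prime and let $G$ be a spinal group whose rooted groups are $p$-groups. Then $G$ has a maximal subgroup of infinite index if and only if $G$ is exceptional and $|D|>2$. In that case $G$ is a just-infinite branch group.
\end{thm}

The criterion is easy to evaluate for the classical families.

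\begin{cor}\label{cor:families}
\leavevmode
\begin{enumerate}
\item A constant spinal group whose rooted group is a $p$-group lies in $\MF$ if $p$ is odd or if the group is periodic.
\item Every multi-GGS group of prime power degree lies in $\MF$, except for the GGS groups of degree $2^k\geq4$ whose defining tuple is non-zero only in position $2^{k-1}$. These lie outside $\MF$.
\item Every periodic \v Suni\'c group and every \v Suni\'c group of odd degree lies in $\MF$.
\end{enumerate}
\end{cor}

Part (2) removes both hypotheses from the theorem on primary multi-GGS groups in \cite{GP24}. Part (3) answers a question of Francoeur and Garrido \cite[Section~1]{FG18}. For arbitrary rooted groups we prove the following.

\begin{thm}\label{thm:periodic}
Let $G=\langle R\cup D\rangle$ be a periodic constant spinal group with $D$ nilpotent. Suppose that one of the following holds.
\begin{itemize}
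\item[(i)] For every generating set $T$ of $D$, the elements $\omega_x(t)$ with $t\in T$ and $x\neq e$ generate $R$, even after each is replaced by an arbitrary conjugate.
\item[(ii)] Every generating set of $D$ contains an element $d$ such that $\langle\omega_x(d)\mid x\in S\sm\{e\}\rangle=R$ for every subgroup $S\leq R$ with $SR'=R$.
\end{itemize}
Then $G\in\MF$. In particular, every periodic constant spinal group with nilpotent rooted group lies in $\MF$.
\end{thm}

Case (ii) contains the main criterion of \cite{GP24}, as we check in Section~\ref{sec:app}. We do not obtain a full classification for arbitrary rooted groups. The next result shows that (i) and (ii) cannot simply be dropped. Its first half answers the question in \cite[Section~4]{GP24} whether a finitely generated branch group in $\MF$ can have perfect groups of labels.

\begin{thm}\label{thm:alt}
Among the periodic constant spinal branch groups with rooted group $\Alt(5)$ and cyclic directed group, there is one inside $\MF$ and one outside $\MF$.
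\end{thm}

\subsection*{Results on non-containment in $\MF$}

An exceptional constant spinal group always contains an element of infinite order. This fails as soon as the defining data may have period two.

\begin{thm}\label{thm:pgroup}
For every prime $p$ there is a just-infinite branch $p$-group, generated by a finite automaton, that has a non-normal maximal subgroup of infinite index. It also acts as a branch group on the $p$-regular rooted tree.
\end{thm}

This strengthens the periodic example of \cite{GP24} and answers Passman's question in the negative. For $p=3$ it gives a branch group outside $\MF$ on the ternary tree, whose existence was left open in \cite[Section~5]{GP24}.

If one does not ask for a branch group, a negative answer to Passman's question can also be assembled from older results, although we have not seen this recorded. When a finitely generated residually finite $p$-group $P$ has a non-trivial simple $\mathbb F_pP$-module $V$, cf.\ \cite{Sid97}, the group $\mathrm C_p\wr P$ maps onto $V\rtimes P$. The resulting primitive action is not faithful, whereas that in Theorem~\ref{thm:pgroup} is.

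\subsection*{Organisation}
Section~\ref{sec:prelim} fixes notation and describes the normal and the dense subgroups of spinal groups. In Section~\ref{sec:mf} we study finitely generated subgroups through labelled graphs, and prove Theorem~\ref{thm:periodic} and one direction of Theorem~\ref{thm:main}. Corollary~\ref{cor:families} and Theorem~\ref{thm:alt} are deduced in Section~\ref{sec:app}. Section~\ref{sec:inf} contains the other direction of Theorem~\ref{thm:main} and the proof of Theorem~\ref{thm:pgroup}.

\section{Rooted trees and spinal groups}\label{sec:prelim}

\subsection{Rooted trees and their automorphisms}

Groups act on the left, and we put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The \emph{section} $g|_u$ of a tree automorphism $g$ at a vertex $u$ is defined by $g(uv)=g(u)g|_u(v)$, so that $(gh)|_u=g|_{h(u)}h|_u$. If the orbit of $u$ under $g$ has length $k$, we write $g\|_u=g^k|_u$.

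For a group $H$ of automorphisms, $\st_H(u)$ is the stabiliser of $u$ and $\St_H(n)$ is the pointwise stabiliser of the $n$th layer. The \emph{projection} of $H$ at $u$ is $H_u=\st_H(u)|_u$. The subgroup $\rist_H(u)$ consists of the elements that move only vertices below $u$, and $\Rist_H(n)$ is the product of these subgroups over the $n$th layer. A group is \emph{spherically transitive} if it is transitive on every layer. It is \emph{branch} if, moreover, every $\Rist_H(n)$ has finite index. We use two standard facts.
\begin{itemize}
\item[(B1)] A branch group $H$ is not virtually abelian, and each of its non-trivial normal subgroups contains $\Rist_H(n)'$ for some $n$ \cite{Gri00}.
\item[(B2)] Every automorphism of a branch group is induced by conjugation with a homeomorphism of the boundary of the tree; see \cite{LN02} or \cite[Section~2.10]{Nek05}.
\end{itemize}

\subsection{Spinal groups}

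Let $G$ be a spinal group. Discarding the first $n$ terms of the defining data gives a spinal group $G_n=\langle R_n\cup D\rangle$. Elements of $R_n$ are called \emph{rooted} and elements of $D$ \emph{directed}. The sections of $d\in D\leq G_n$ are $d|_e=d$ and $d|_x=\omega_{n,x}(d)$ for $x\neq e$, both regarded as elements of $G_{n+1}$.

The subgroup $\St(1)=\St_{G_n}(1)$ is generated by the $R_n$-conjugates of $D$, and it is the stabiliser of each first-layer vertex. By (Gen) it projects onto $G_{n+1}$ at each of them. Hence $G$ is spherically transitive and $G_u=G_n$ for $u$ in the $n$th layer. If all $R_n$ are $p$-groups, then so are $D$ and all $G/\St_G(n)$.

The same rules define sections of elements of the free product $\Gamma_n=R_n*D$, with values in $\Gamma_{n+1}$. For $g$ in $\Gamma_n$ or $G_n$, let $\syl(g)$ be the least number of directed letters in a word over $R_n\cup D$ representing $g$. The following lemma is well known; for the constant case see \cite[Section~2]{GP24}.

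\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For $g$ in $\Gamma_n$ or $G_n$ we have $\sum_{x\in R_n}\syl(g|_x)\leq\syl(g)$, and all sufficiently deep sections of $g$ are rooted or directed.
\item If $w\in\Gamma_n$ represents the identity of $G_n$, then all sufficiently deep sections of $w$ are trivial in the respective free product.
\item There is a homomorphism $\delta\colon G_n\to D/D'$ that is trivial on $R_n$ and natural on $D$. Thus $G_n/G_n'\cong R_n/R_n'\times D/D'$. Moreover $\delta(g)=\prod_u\delta(g\|_u)$, where $u$ runs through representatives of the orbits of $g$ on any one layer.
\end{enumerate}
\end{lemma}

\begin{proof}
Each directed letter of a word stays directed in exactly one first-layer section. Two directed letters separated by a non-trivial rooted letter do so in different sections. This gives the inequality in (1), and also $\syl(g|_x)\leq\lceil\syl(g)/2\rceil$. If $\syl(g)\leq1$, then all first-layer sections of $g$ are rooted or directed. This proves (1), and (2) follows because $R_m\cup D$ embeds in $G_m$. On $\Gamma_n$ the map $\delta$ exists and satisfies $\delta(w)=\prod_x\delta(w|_x)$. By (2) it factors through $G_n$, and (3) follows.
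\end{proof}

\subsection{Normal subgroups}

For $N\trianglelefteq G$, the projection $N_u$ is normal in $G_n$ and depends only on the layer $n$ of $u$. We denote it by $N^{(n)}$.

\begin{proposition}\label{prop:normal}
Let $N$ be a non-trivial normal subgroup of a spinal group $G$. Then $N^{(n)}$ has finite index in $G_n$ for all large $n$, and $G/N$ is virtually nilpotent. In particular, every quotient of $G$ is residually finite.
\end{proposition}

\begin{proof}
Some $N^{(n)}$ contains an element $g\notin\St(1)$. Given any such $g$ and any $x\in R_n$, put $w=g|_x$ and $y=x^{-1}g(x)\neq e$. For $d\in D$, the section of $[xdx^{-1},g]$ at $x$ is
\begin{equation}\label{eq:comm}
d^{-1}\omega_{n,y}(d)^w\in N^{(n+1)}.
\end{equation}

Suppose that every $N^{(n)}$ has infinite index. Then $w$ is never rooted, since otherwise $G_{n+1}=R_{n+1}N^{(n+1)}$. In particular no $N^{(n)}$ contains a non-trivial rooted element. By (Ker), none contains a non-trivial directed element. Hence $\omega_{n,y}$ is injective, and for $d\neq1$ the element \eqref{eq:comm} again lies outside $\St(1)$.

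We fix $d\neq1$ and iterate, always choosing $x$ with $\syl(g|_x)$ minimal. This gives elements $g_n=d^{-1}r_n^{w_n}\in N^{(n)}\sm\St(1)$ with $r_n\in R_n$ and
\[
1\leq\syl(w_{n+1})\leq(2\syl(w_n)+1)/|R_n|.
\]
So $\syl(w_n)$ is eventually constant, and from then on either $|R_n|=2$, or $|R_n|=3$ and $\syl(w_n)=1$. In the second case there is $z\neq e$ with $w_n|_z$ rooted. Then $w_ng_nw_n^{-1}=w_nd^{-1}w_n^{-1}r_n$ has a rooted section at $r_n^{-1}w_n(z)$, which we have excluded. Hence $|R_n|=2$ for all large $n$, and $|D|=2$ by the injectivity above. But then $G_n$ is infinite dihedral, and its non-trivial normal subgroup $N^{(n)}$ has finite index. This contradiction shows that some $N^{(n)}$ has finite index, and then so do all later ones.

For such an $n$ put $S=\St_G(n)$ and $L=N\cap S$. Let $K_1,\dots,K_m$ be the kernels of the section maps $S\to G_n$ at the vertices of the $n$th layer. Each $K_iL$ has finite index in $S$, and hence so does $S_0=\bigcap_iK_iL$. Since $\bigcap_iK_i=1$, we have $\gamma_m(S_0)\leq[K_1,\dots,K_m]L=L$. So $G/N$ is virtually nilpotent. Finally, $G$ and all finitely generated virtually nilpotent groups are residually finite.
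\end{proof}

\subsection{Dense subgroups}

We call $M\leq G$ \emph{dense} if it is dense in the profinite topology. A finitely generated group lies in $\MF$ if and only if it has no proper dense subgroup. For prodense subgroups of weakly branch groups, the next statement is a theorem of Francoeur \cite[Lemma~3.1 and Theorem~3.2]{Fra20} that goes back to Pervova. We need it without a branch hypothesis.

\begin{proposition}\label{prop:dense}
Let $M$ be a proper dense subgroup of a spinal group $G$. Then $M_u$ is a proper dense subgroup of $G_u$ for every vertex $u$.
\end{proposition}

\begin{proof}
By induction we may assume that $u$ is in the first layer. As $M\cap\St(1)$ is dense in $\St(1)$, the projection $M_u$ is dense in $G_1$.

Suppose that $M_u=G_1$. By transitivity the same holds at every first-layer vertex. Enumerate these vertices, and let $M_k\leq S_k\leq G_1^k$ be the images of $M\cap\St(1)$ and $\St(1)$ in the first $k$ coordinates. Then $M_k$ is dense in $S_k$, and $M_1=S_1$.

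Assume that $M_k=S_k$. By Goursat's lemma there are $B\trianglelefteq G_1$ and a homomorphism $\varphi\colon S_k\to G_1/B$ with $M_{k+1}=\{(s,g)\mid\varphi(s)=gB\}$. Thus $M_{k+1}$ is the equaliser of two homomorphisms from $S_{k+1}$ to the residually finite group $G_1/B$. It is therefore closed, and so equals $S_{k+1}$. By induction $M\geq\St(1)$, whence $M=G$, a contradiction.
\end{proof}

\section{Spinal groups with all maximal subgroups of finite index}\label{sec:mf}

\subsection{General strategy}

Following Pervova, we aim to show that a dense subgroup has a projection equal to some $G_n$. Instead of shortening one element at a time, we follow a whole finitely generated subgroup down the tree. Inductions of this kind are used in \cite{GW03,FL20}. We describe the subgroup by a labelled graph, in the manner of Stallings \cite{Sta83} and of the version for graphs of groups in \cite{KWM05}. There are three steps.
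\begin{enumerate}
\item The complexity of the graph does not increase under projection, so it stabilises along each ray.
\item A transfer argument shows that the cycle space stabilises too. Under our hypotheses this forces the stable graph to be a tree.
\item A stable tree is either a single edge, or it exhibits $G$ as exceptional.
\end{enumerate}

\subsection{Diagrams}

A \emph{diagram} over $G_n$ is a finite connected graph, possibly with loops and multiple edges, each edge of which is coloured either \emph{rooted} or \emph{directed}. Each oriented edge has a label in $R_n$ or $D$, according to its colour, and reversing the edge inverts the label. The \emph{value} of a path is the product of its labels, written from right to left. Its \emph{monodromy} is the image of its value in $G_n/\St(1)=R_n$. The values of the closed paths at a vertex form a subgroup of $G_n$, and we say that the diagram \emph{represents} this subgroup and its conjugates. Every finitely generated subgroup is represented by a diagram.

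A \emph{cell} is a connected component of the subgraph spanned by the edges of one colour. The values of the closed paths inside a cell form the \emph{group of the cell}, a subgroup of $R_n$ or $D$ defined up to conjugacy. A \emph{junction} is a vertex incident with edges of both colours. The \emph{incidence graph} has the cells as vertices and the junctions as edges, each junction joining the two cells that contain it. If the incidence graph is a tree, the subgroup represented is generated by conjugates of the groups of the cells.

A diagram is \emph{minimal} if no diagram representing the same subgroup has fewer junctions. A minimal diagram has the following properties.
\begin{itemize}
\item[(M1)] A path inside a cell between two distinct junctions has non-trivial value.
\item[(M2)] A cell with exactly one junction has non-trivial group.
\end{itemize}
Indeed, if (M1) fails we identify the two junctions, and if (M2) fails we delete the cell except for its junction. Neither operation changes the subgroup represented, and both lower the number of junctions.

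The \emph{lift} of a diagram $\cG$ over $G_n$ has vertices $(v,x)$, where $v$ is a vertex of $\cG$ and $x\in R_n$. An edge from $v$ to $w$ with label $g$ gives, for each $x$, an edge from $(v,x)$ to $(w,g(x))$ with label $g|_x$. The new edge is directed if the old one is directed and $x=e$. Otherwise it is rooted. Thus the lift is a covering of $\cG$, and its components are diagrams over $G_{n+1}$. If $\cG$ represents $H$, then each first-layer projection of $H$ is represented by a component. The junctions of the lift are the vertices $(v,e)$ with $v$ a junction of $\cG$. Its directed cells are the copies $C\times\{e\}$ of the directed cells $C$ of $\cG$, with unchanged labels.

Let $J$ be the set of junctions of $\cG$. The \emph{flux} of an integral $1$-cycle in $\cG$ is the boundary of its directed part, which is an element of $\Z^J$. For a closed path it counts, with signs, the changes of colour at each junction. Since cells are connected, the fluxes are exactly the vectors whose entries sum to zero over each cell. In other words, they form the cycle space of the incidence graph.

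\begin{lemma}\label{lem:stable}
Let $H\leq G$ be finitely generated and let $(u_n)$ be a ray. Then for all large $n$ there are minimal diagrams $\cG_n$ representing $H_{u_n}$ such that $\cG_{n+1}$ is a component of the lift of $\cG_n$ containing all junctions of that lift. Identifying $v$ with $(v,e)$, all $\cG_n$ have the same set $J$ of junctions, and their incidence graphs $\cI_n$ have the same cycle space $Z\leq\Z^J$.
\end{lemma}

\begin{proof}
By the description of the lift, the least number of junctions needed to represent $H_{u_n}$ is non-increasing in $n$. Once it has become constant, choose a minimal diagram and pass repeatedly to the appropriate component of the lift. No junction can be lost, so all these diagrams are minimal.

If $J=\varnothing$ there is nothing more to prove. Otherwise every directed cell contains a junction, so $\cG_{n+1}$ contains all directed cells of the lift. The \emph{transfer} of a $1$-cycle of $\cG_n$, that is, its full preimage in $\cG_{n+1}$, is then a $1$-cycle with the same directed part, and hence with the same flux. So the cycle spaces of the $\cI_n$ form an ascending chain in $\Z^J$, which becomes stationary.
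\end{proof}

We call $(\cG_n)$ a \emph{stable sequence} for $H$, and from now on $n$ is always large enough for $\cG_n$ to be defined. The directed cells are the same for all $n$, while the rooted cells may change. The circuits of $\cI_n$ are the minimal supports of non-zero elements of $Z$, so as subsets of $J$ they do not depend on $n$.

\subsection{Circuits and bridges}

A \emph{tour} of a circuit $\cC$ of $\cI_n$ is a closed path in $\cG_n$ that goes once around $\cC$. It consists of alternately rooted and directed \emph{segments}, each running inside a cell from one junction of $\cC$ to the next.

\begin{lemma}\label{lem:tour}
Let $\gamma$ be a tour in $\cG_n$, with monodromy $r$ of order $m$. Then $m\geq2$, and some lift $\gamma'$ of $\gamma^m$ is a tour in $\cG_{n+1}$ with the same directed segments as $\gamma$. For each directed segment of $\gamma$, the letters at which $\gamma'$ traverses a lift of it form a conjugate of $\langle r\rangle$, each letter occurring once. The value of $\gamma$ has infinite order.
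\end{lemma}

\begin{proof}
Take one closed lift of $\gamma^m$ for each orbit of $\langle r\rangle$ on $R_n$. Every directed segment of $\gamma$ stays directed exactly once in exactly one of these lifts. Their fluxes therefore lie in $Z$ and have disjoint supports contained in the circuit $\cC$ of $\gamma$. As $\cC$ is a minimal support, a single lift $\gamma'$ contains all the directed segments. It changes colour exactly once at each junction of $\cC$ and nowhere else, so it is a tour. The letters at which it passes a given directed segment form an orbit of a conjugate of $\langle r\rangle$, and this orbit contains $e$.

If $m=1$, then each rooted segment of $\gamma$ lifts to a path from some $(v,e)$ to some $(w,e)$. Its value is then trivial, contrary to (M1). So $m\geq2$. If the value $g$ of $\gamma$ had finite order, the value $g^m|_x$ of $\gamma'$ would have strictly smaller order. This cannot continue indefinitely.
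\end{proof}

\begin{lemma}\label{lem:periodic}
A spinal group is periodic if and only if the incidence graphs in all its stable sequences are trees.
\end{lemma}

\begin{proof}
A circuit gives an element of infinite order by Lemma~\ref{lem:tour}. Conversely, let $g$ have infinite order. There is a ray along which all projections of $\langle g\rangle$ are infinite cyclic. Such a group is not generated by elements of finite order, so the incidence graphs of the corresponding stable sequence are not trees.
\end{proof}

Call a subgraph of $\cI_n$ \emph{essential} if it is a circuit or a single rooted cell with non-trivial group.

\begin{lemma}\label{lem:bridge}
Any two essential subgraphs of $\cI_n$ have a vertex in common.
\end{lemma}

\begin{proof}
Otherwise join them by a shortest path, and let $\mathcal B$ be the union of this path and the two subgraphs. Let $v\in J$ be an edge of the path, so that $v$ is a bridge of $\mathcal B$. Tours have non-trivial monodromy by Lemma~\ref{lem:tour}. Hence the two sides of $v$ provide closed paths $\alpha$ and $\beta$ at $v$ in $\cG_n$ with non-trivial monodromies $a$ and $b$. Here $\alpha$ begins and ends with rooted edges, $\beta$ begins and ends with directed edges, and both change colour only at junctions in $\mathcal B$ other than $v$.

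Consider the bipartite graph whose vertices are the cosets $\langle a\rangle x$ and $\langle b\rangle x$ and whose edges are the elements $x\in R_n$. It is finite and all its degrees are at least two, so it contains a circuit. After a right translation, the circuit passes through the edge $e$. Hence there is a path $\alpha^{i_1}\beta^{j_1}\cdots\alpha^{i_l}\beta^{j_l}$ with trivial monodromy such that each non-empty proper initial product of these $2l$ powers has non-trivial monodromy.

Its lift starting at $(v,e)$ is a closed path in $\cG_{n+1}$ that changes colour at $(v,e)$ exactly once. Its flux lies in $Z$, is supported in $\mathcal B$, and is non-zero at the bridge $v$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:ptree}
Suppose that all rooted groups are $p$-groups and that $HG'=G$. Then in every stable sequence for $H$ the incidence graphs are trees.
\end{lemma}

\begin{proof}
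The group $H$ maps onto every finite $p$-quotient of $G$. As all $G/\St_G(n)$ are $p$-groups, $H$ is spherically transitive and $H_u$ maps onto every finite $p$-quotient of $G_u$. In particular $J\neq\varnothing$, and $\cG_{n+1}$ is the whole lift of $\cG_n$.

Suppose that a non-zero homomorphism $\chi\colon R_{n+1}\to\Z/p\Z$ vanishes on the groups of all rooted cells of $\cG_{n+1}$. By Lemma~\ref{lem:basic}(3) it extends to a homomorphism $\psi\colon G_{n+1}\to\Z/p\Z$ with
\[
\psi(d)=-\sum_{x\neq e}\chi(\omega_{n,x}(d))\qquad\text{for }d\in D.
\]
Apply $\psi$ to the labels and extend linearly to $1$-chains of $\cG_{n+1}$. By construction, $\psi$ vanishes on all transfers.

Let $z'$ be a $1$-cycle of $\cG_{n+1}$. Its flux lies in $Z$, so its directed part is also the directed part of a $1$-cycle $z$ of $\cG_n$. The difference of $z'$ and the transfer of $z$ is a sum of closed paths inside rooted cells. Hence $\psi(z')=0$. So $\psi$ vanishes on $H_{u_{n+1}}$, a contradiction.

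Thus no maximal subgroup of $R_{n+1}$ contains the groups of all rooted cells. By Lemma~\ref{lem:bridge}, at most one of these groups is non-trivial, so one of them equals $R_{n+1}$. By (M1) the corresponding cell has only one junction, and so lies on no circuit. Lemma~\ref{lem:bridge} now shows that there are no circuits.
\end{proof}

\subsection{Stable trees}

In this subsection $(\cG_n)$ is a stable sequence with $J\neq\varnothing$ whose incidence graphs are trees. We write $D_C$ for the group of a directed cell $C$.

\begin{lemma}\label{lem:root}
Exactly one rooted cell of $\cG_n$ has non-trivial group, and this cell has exactly one junction.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bridge} there is at most one such cell. Let $B$ be this cell if it exists, and any rooted cell otherwise. Let $v$ be a junction of $B$. Since $\cI_n$ is a tree, the monodromy of any closed path at $v$ is attained by a closed path inside $B$.

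Suppose that $B$ has a second junction $w$. Both $(v,e)$ and $(w,e)$ lie in $\cG_{n+1}$, so some path from $v$ to $w$ has trivial monodromy. By the previous paragraph there is such a path inside $B$, contrary to (M1). So $B$ has one junction, and its group is non-trivial by (M2).
\end{proof}

We call this cell the \emph{root}. Let $v_n$ be its junction and let $S_n$ be its group at $v_n$. Then $S_n$ is conjugate to the image of $H_{u_n}$ in $R_n$. We regard $\cI_n$ as a tree rooted at this cell. A directed cell is a \emph{leaf} if it has one junction, and is \emph{inner} otherwise; this does not depend on $n$. By (M2), leaves have non-trivial groups, and every rooted cell has a child.

Let $\cG_n^\circ$ be obtained by deleting the root except for $v_n$. Closed paths in $\cG_n^\circ$ have trivial monodromy. So each vertex $w$ of $\cG_n^\circ$ has a \emph{position} $\pi(w)\in R_n$, the monodromy of any path from $v_n$ to $w$ in $\cG_n^\circ$. Positions are constant on directed cells. By (M1), directed cells adjacent to a common rooted cell have distinct positions.

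The diagram $\cG_{n+1}$ consists of a connected, trivially labelled cover of the root, with a copy $\{(w,\pi(w)x)\}$ of $\cG_n^\circ$ attached at $(v_n,x)$ for each $x\in S_n$. We call this copy \emph{sheet $x$}. A directed cell $C$ stays directed in sheet $\pi(C)^{-1}$, which we call the \emph{sheet of $C$}; in particular $\pi(C)\in S_n$. In any other sheet $x$, its copy is rooted and its labels are replaced by their images under $\omega_{n,\pi(C)x}$. Copies of rooted cells are trivially labelled. The rooted cell of $\cG_{n+1}$ containing the cover of the root is called \emph{central}. Every other cell of $\cG_{n+1}$ lies in a single sheet.

\begin{lemma}\label{lem:shape}
Suppose that $|J|>1$. Then the rooted cells and the inner cells of $\cG_n$ form a path
\[
B_0,\,C_1,\,B_1,\,\dots,\,C_k,\,B_k\qquad(k\geq1)
\]
in $\cI_n$, where $B_0$ is the root. The root of $\cG_{n+1}$ consists of the copies of $B_k$ and its children in the sheet of $C_k$. For a directed cell $C$ and $x\in S_n\sm\{e\}$ we have $\omega_{n,x}(D_C)=1$, unless $C$ is a child of $B_k$ and $x=\pi(C)\pi(C_k)^{-1}$.
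\end{lemma}

\begin{proof}
Call a rooted cell other than the root \emph{terminal} if all its children are leaves. Since $|J|>1$, there is such a cell $B$; let $C$ be its parent. The children of $B$ have positions different from $\pi(C)$. So in the sheet of $C$, the copies of $B$ and its children form a rooted cell of $\cG_{n+1}$ with a single junction. By (M2) this cell is the root of $\cG_{n+1}$.

It follows that there is only one terminal cell. Every other rooted cell and every inner cell has a terminal descendant, and so lies on the path from the root to $B$. The last assertion holds because all rooted cells of $\cG_{n+1}$ other than its root have trivial group.
\end{proof}

\begin{proposition}\label{prop:key}
Let $G$ be a spinal group with nilpotent directed group, and suppose that $G$ is not exceptional. Let $H\leq G$ be finitely generated and spherically transitive, with $\delta(H)=D/D'$. Assume either that $G$ is periodic, or that all rooted groups are $p$-groups and $HG'=G$. Then $H_u=G_u$ for some vertex $u$.
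\end{proposition}

\begin{proof}
Take a stable sequence for $H$. By transitivity $J\neq\varnothing$. By Lemma~\ref{lem:periodic} or Lemma~\ref{lem:ptree} the incidence graphs are trees, and $S_n=R_n$ for all $n$. The projections of $H$ at the vertices of one layer are conjugate, so $\delta(H_{u_n})=D/D'$ by Lemma~\ref{lem:basic}(3). Hence the groups $D_C$ generate $D$ modulo $D'$, and as $D$ is nilpotent they generate $D$. If $|J|=1$, then $\cG_n$ represents $\langle R_n\cup D\rangle=G_n$, and we are done.

Suppose that $|J|>1$. We show that $G$ is exceptional. We use the notation of Lemma~\ref{lem:shape}; the number $k$ of inner cells does not depend on $n$. By that lemma and (Ker), inner cells have trivial groups. So crossing an inner cell from one of its two junctions to the other has a well-defined value, and the groups of the leaves generate $D$.

\emph{Case $k=1$.} All leaves are children of $B_1$. Let $D_1,\dots,D_s$ be their groups and let $x_{n,1},\dots,x_{n,s}$ be their positions in $\cG_n$. These are distinct and differ from $\pi(C_1)=e$. Lemma~\ref{lem:shape} gives (E1).

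Let $d_n$ be the value of crossing $C_1$ away from the root of $\cG_n$. The root of $\cG_{n+1}$ lies at the other junction of $C_1$, so $d_{n+1}=d_n^{-1}$. Thus $d_n=d^{(-1)^n}$ for a fixed $d$. To reach the $i$th leaf from $v_{n+1}$, we cross $C_1$ in sheet $e$, pass through the cover of the root to sheet $x_{n,i}^{-1}$, and cross the copies of $C_1$ and $B_1$ there. The monodromy of this path is $\omega_{n,x_{n,i}^{-1}}(d_n)$. This is (E2).

\emph{Case $k\geq2$.} The inner cells also lie on a path in $\cI_{n+1}$ starting at the root. This path begins in the sheet of $C_k$ and passes through the central cell at most once, so it meets at most two sheets. Hence the positions of $C_1,\dots,C_k$ alternate between two values, and the last inner cell on the new path is $C_{k-1}$.

The terminal cell of $\cG_{n+1}$ therefore contains the copies of $B_{k-1}$, $C_k$ and $B_k$ in the sheet of $C_{k-1}$. Its children are those leaves at $B_{k-1}$ or $B_k$ that have position $\pi(C_{k-1})$. There is no such leaf at $B_{k-1}$ and at most one at $B_k$. So, after discarding the first diagram, the terminal cell has the same single child $C_{k+1}$ for all $n$, and $\pi(C_{k+1})=\pi(C_{k-1})$. Any other leaf would have trivial group by Lemma~\ref{lem:shape} and (Ker). Hence $C_{k+1}$ is the only leaf, and its group is $D$.

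Put $y_n=\pi(C_{k+1})\pi(C_k)^{-1}$. By Lemma~\ref{lem:shape}, $\omega_{n,x}$ is trivial for $x\neq y_n$. The terminal cell of $\cG_{n+1}$ is crossed by a path whose value lies in the image of $\omega_{n,y_n^{-1}}$. This value is non-trivial by (M1), so $y_n$ is an involution. As the positions alternate, crossing any of $B_1,\dots,B_k$ has value $y_n$.

Finally, fix an inner cell $C$, and let $d$ be the value of crossing it in a fixed direction. Of the two sheets containing directed cells, consider the one that is not the sheet of $C$. Crossing the copy of $C$ there has value $\omega_{n,y_n}(d)$. Together with trivially labelled edges, this crossing joins the two junctions of a rooted cell of $\cG_{n+1}$, which is the central cell if $C=C_1$. Hence $\omega_{n,y_n}(d)=y_{n+1}$. So (E1) and (E2) hold with $s=1$ and $x_{n,1}=y_n$.
\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
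Suppose that $G$ is not exceptional, and let $M$ be a dense subgroup. It contains a finitely generated subgroup $H$ with $HG'=G$. As noted in the proof of Lemma~\ref{lem:ptree}, $H$ is spherically transitive. By Proposition~\ref{prop:key} we have $M_u=G_u$ for some $u$, and so $M=G$ by Proposition~\ref{prop:dense}. Thus $G\in\MF$.

If $G$ is exceptional and $|D|=2$, then $s=1$, and $|R_n|=2$ for large $n$. Then $G_n$ is infinite dihedral, so $G$ is virtually abelian and again lies in $\MF$. The converse is proved in Section~\ref{sec:inf}.
\end{proof}

\begin{lemma}\label{lem:constant}
If a constant spinal group is exceptional, then $x_{n,i}=x_i$ does not depend on $n$, each $x_i$ is an involution with $\omega_{x_i}(d)=x_i$, and $x_id$ has infinite order.
\end{lemma}

\begin{proof}
The first claim follows from (E1), since $D_i\neq1$. Applying (E2) for even and for odd $n$ gives $x_i=\omega_{x_i^{-1}}(d)=x_i^{-1}$. The element $g=x_id$ acts with order two on the first layer and satisfies $g^2|_e=g$. So it has infinite order.
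\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Lemma~\ref{lem:constant}, $G$ is not exceptional. Suppose that $M$ is a proper dense subgroup. By Proposition~\ref{prop:dense} we may replace $M$ by its projections and their conjugates. It suffices to find a finitely generated spherically transitive subgroup of $M$. Indeed, we can enlarge it inside $M$ so that it maps onto $D/D'$, and then Propositions~\ref{prop:key} and~\ref{prop:dense} give a contradiction.

Choose finitely many $g_i\in M$ whose images generate $D/D'$. They have finite order, so on some layer all $g_i\|_u$ are rooted or directed. By Lemma~\ref{lem:basic}(3), the directed ones generate $D$ modulo $D'$, and hence generate $D$. The projections of $M$ on this layer are conjugate. So we may assume that $M$ contains a conjugate of each member of a generating set $T$ of $D$.

Assume (i). Let $H\leq M$ be finitely generated, transitive on the first layer, and such that it contains these conjugates. Each first-layer projection of $H$ contains conjugates of all $t\in T$ and of all $\omega_x(t)$. By (i) it is again transitive on the first layer. By induction, $H$ is spherically transitive. Note that (i) holds whenever $R$ is nilpotent, and that $D$ is then nilpotent as well.

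Assume (ii). By the last remark we may suppose that $R$ is not cyclic. Let $E$ be generated by $D'$ and the elements of $D$ that lack the property in (ii). Then $E$ is a proper normal subgroup of $D$. After conjugating, $M$ contains some $d\in D\sm E$. Let $H\leq M$ be finitely generated, transitive on the first layer, and such that $d\in H$.

All projections $H_{e^n}$ contain $d$. If the image $S$ of $H_{e^n}$ in $R$ satisfies $SR'=R$, then $H_{e^{n+1}}$ contains a conjugate of $\omega_x(d)$ for each $x\in S\sm\{e\}$. So its image also supplements $R'$. By induction all these images supplement $R'$, and by (ii) they are non-trivial.

Take a stable sequence for $H$ along the ray $(e^n)$. Then $J\neq\varnothing$, the incidence graphs are trees, and $S_nR'=R$. As $\delta(d)\notin E/D'$, some $D_C$ contains an element $d'\notin E$. The elements $\omega_x(d')$ with $x\in S_n\sm\{e\}$ generate the non-cyclic group $R$, so at least two of them are non-trivial. By Lemma~\ref{lem:shape} this forces $|J|=1$. Hence a conjugate of $H_{e^n}$ contains $S_n$ and $d'$. Its projection at $e$ contains $\langle R\cup\{d'\}\rangle$, which is spherically transitive.
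\end{proof}

\section{Applications of Theorems~\ref{thm:main} and~\ref{thm:periodic}}\label{sec:app}

We first recover the main criterion of \cite[Section~3]{GP24}. There $D$ is nilpotent, and the hypothesis on the stabilised nucleus implies that $G$ is periodic \cite[Section~2]{GP24}. One further assumes an epimorphism $\eta\colon D\to\Z/p^n\Z$ such that $d$ is filling whenever $\eta(d)$ is a unit. Every generating set of $D$ contains such a $d$. Being filling implies that, for a certain subgroup $U\leq R/R'$, the rooted sections of $d$ at any system of coset representatives for the elements of $U$ generate $R$. A supplement of $R'$ contains such a system, so condition (ii) of Theorem~\ref{thm:periodic} holds. Compatibility and forking points are not needed.

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Part (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:constant}.

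The multi-GGS groups are the constant spinal groups with cyclic rooted group $R$. By Lemma~\ref{lem:constant}, such a group can only be exceptional if $R$ has an involution $y$ and $\omega_x$ is trivial for all $x\neq y$. Conversely, in this case $\omega_y\colon D\to R$ is an isomorphism, and $d=\omega_y^{-1}(y)$ satisfies (E2). This gives (2).

A \v Suni\'c group \cite{Sun07} is a spinal group in which all $R_n$ are cyclic of order $p$ and $\omega_{n,x}$ is trivial except for a single letter $x=y$. If it is exceptional, then (E2) gives $x_{n,i}=y^{-1}$, while (E1) and (Ker) give $x_{n,i}=y$ for some $n$. So $p=2$, and $(yd)^2\in G_n$ has the section $yd\in G_{n+1}$ for all large $n$. Hence $yd$ has infinite order. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $R=\Alt(5)$, and choose involutions $q_0,q_1$ whose product has order $5$. Let $c_0,c_1$ be elements of odd order generating $R$. Define $d$ by $d|_e=d$, $d|_{q_0}=c_0$ and $d|_{q_1}=c_1$, all other first-layer sections being trivial. Put $G=\langle R\cup\{d\}\rangle$.

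The only non-trivial first-layer section of $[d^{q_0},d^{q_1}]$ is $[c_0,c_1]$, at $e$. So the normal subgroup $\rist_G(e)|_e$ contains $R$, and therefore also $d$. Thus $G=G\wr R$, and $G$ is branch.

Suppose that $G$ is not periodic. Lemmas~\ref{lem:periodic} and~\ref{lem:tour} give tours $\gamma_n$, with $\gamma_{n+1}=\gamma_n'$ and monodromies $r_n\neq e$. If $r_n$ had odd order, all rooted labels on $\gamma_{n+1}$ would be trivial. So every $r_n$ is an involution. Each rooted segment of $\gamma_n$ then has a non-trivial value that maps one subgroup of order two onto another by left multiplication. Hence this value is an involution, and $\gamma_{n+1}$ passes the directed segments of $\gamma_n$ alternately at $e$ and at another letter. It follows that each rooted segment of $\gamma_{n+1}$ has as its value a power of $c_0$ or $c_1$, and so not an involution. This contradiction shows that $G$ is periodic.

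First let $c_0$ and $c_1$ have orders $3$ and $5$. No proper subgroup of $R$ has order divisible by $15$. So condition (i) of Theorem~\ref{thm:periodic} holds, and $G\in\MF$.

Now let $c_0$ and $c_1$ both be $3$-cycles. In the spirit of \cite{Bon10}, we find a dense locally finite subgroup. The letters $e,q_0,q_1$ lie in different orbits of $\langle c_0\rangle$, so $F_0=\langle c_0,d\rangle\cong\mathrm C_3\wr\mathrm C_3$ is finite. Choose $t\in R$ with $c_1^t=c_0$. Let $w\in\St_G(1)$ have section $t$ at the letters in $\langle c_0\rangle q_1$ and trivial sections at all other letters. Then $w$ commutes with $c_0$, and $F_0^w\leq F_0\wr R$. Hence the finite groups $F_{k+1}=(F_k\wr R)^{w^{-1}}$ form an ascending chain.

We have $F_0G'=G$, and by induction $F_k\Rist_G(k)'=G$. By (B1) the union of the $F_k$ is dense. It is proper because $G$ is finitely generated and infinite. So $G\notin\MF$.
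\end{proof}

\section{Maximal subgroups of infinite index in branch groups}\label{sec:inf}

Throughout this section $G$ is exceptional, with the notation of Definition~\ref{def:exc}, and $d_n=d^{(-1)^n}$. The subgroups we construct correspond to the case $k=1$ in Proposition~\ref{prop:key}. For the \v Suni\'c groups on the binary tree, they are conjugate to the subgroup $H(3)$ of Francoeur and Garrido \cite{FG18}.

\begin{proposition}\label{prop:proper}
For $n\geq n_0$, let $H_n\leq G_n$ be generated by $R_n$ and the conjugates $D_i^{x_{n,i}d_n}$ for $1\leq i\leq s$. Then $H_n\neq G_n$ and $H_nG_n'=G_n$.
\end{proposition}

\begin{proof}
The second assertion is clear. Let $\tilde H_n$ be the subgroup of $\Gamma_n$ with the same generators. For $t\in D_i$, conditions (E1) and (E2) show that $t^{x_{n,i}d_n}$ has section $\omega_{n,x_{n,i}}(t)^{d_n}$ at $e$ and section $t^{x_{n+1,i}}$ at $x_{n,i}^{-1}$. Its other first-layer sections are trivial. Since $d_{n+1}d_n=1$, all first-layer sections of elements of $\tilde H_n$ lie in $\tilde H_{n+1}^{d_n}$.

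Suppose that $w\in\tilde H_n$ represents $d$. Then $w$ fixes all vertices $e^k$, and by induction $w|_{e^k}$ lies in a conjugate of $\tilde H_{n+k}$ by a power of $d$. By Lemma~\ref{lem:basic}(2), $w|_{e^k}=d$ for large $k$. Hence $d\in\tilde H_m$ for some $m$.

Let $L\leq\Gamma_m$ be generated by the $D_i^{x_{m,i}}$. The $x_{m,i}$ are distinct and non-trivial, so the reduced form of a non-trivial element of $L$ begins and ends with a rooted letter. Also $d\neq1$ by (E2). Therefore no cancellation occurs in an alternating product of non-trivial elements of $R_m$ and $d_m^{-1}Ld_m$. So every element of $\tilde H_m\sm R_m$ has at least three directed letters, and $d\notin\tilde H_m$, a contradiction.
\end{proof}

To see that $H_n$ is dense, we must control all finite quotients of $G_n$. For the rest of the section we assume that all rooted groups are $p$-groups and that $|D|>2$. For $n\geq n_0$, each $D_i\leq G_n$ has non-trivial first-layer sections only at $e$ and $x_{n,i}$. Therefore
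\begin{equation}\label{eq:commute}
[D_i,D_i^r]=1\quad\text{for }r\in R_n\sm\{e,x_{n,i},x_{n,i}^{-1}\}.
\end{equation}
Moreover $[D_i,D_j]=1$ for $i\neq j$, by (E1) and (Ker).

\begin{lemma}\label{lem:rist}
For $n\geq n_0$, the normal subgroup $K=\rist_{G_n}(e)|_e$ has $p$-power index in $G_{n+1}$.
\end{lemma}

\begin{proof}
Write $R=R_{n+1}$ and $A_i=\omega_{n,x_{n,i}}(D_i)$, so that the $A_i$ generate $R$. By (E1) and (E2), for each $i$ there is an index $i^*$ with $x_{n,i^*}=x_{n,i}^{-1}$, and $x_{n+1,i}\in A_{i^*}$.

\emph{Case $s\geq2$.} The group $D_j^{x_{n,j}}\leq G_n$ has sections $A_j$ at $e$ and $D_j$ at $x_{n,j}^{-1}$, and no others. Taking commutators shows that $K$ contains $[D_i,A_j]$ for $j\neq i^*$ and $[A_i,A_j]$ for $i\neq j$. So, modulo $K$, the groups $Q_i=\langle D_i,A_{i^*}\rangle$ commute pairwise and generate $G_{n+1}$. In particular, $x_{n+1,j}$ centralises $D_i$ modulo $K$ for $j\neq i$.

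Put $x=x_{n+1,i}$. If $x^2\neq e$, then $x^{-1}=x_{n+1,j}$ for some $j\neq i$, so $D_i^{x^{\pm1}}\equiv D_i$ modulo $K$. If $x^2=e$, take any $j\neq i$. Then $D_i^x\equiv D_i^r$, where $r=x_{n+1,j}x\notin\{e,x\}$. Together with \eqref{eq:commute}, this shows that any two $R$-conjugates of $D_i$ coincide or commute modulo $K$. So each $Q_i$ is a finite $p$-group modulo $K$, and hence so is $G_{n+1}$.

\emph{Case $s=1$.} Now $p=2$. For $m\geq n_0$, the element $y_m=x_{m,1}$ is an involution, and $\omega_m=\omega_{m,y_m}\colon D\to R_{m+1}$ is surjective with $\omega_m(d)=y_{m+1}$. The group $L=\langle D,D^{y_n}\rangle\leq G_n$ is supported below $e$ and $y_n$. We view it as the subdirect product in $G_{n+1}\times G_{n+1}$ generated by the pairs $(t,\omega_n(t))$ and $(\omega_n(t),t)$ for $t\in D$.

Put $K_0=\{g\mid(g,1)\in L\}\leq K$ and $Q=G_{n+1}/K_0$. By Goursat's lemma and the symmetry of $L$, there is an automorphism $\sigma$ of $Q$ that interchanges the images of $t$ and $\omega_n(t)$ for all $t\in D$. We show that $Q$ is a finite $2$-group. Write $y=y_{n+1}$.

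Suppose first that $|R|>2$, and compute in $Q$. Let $E=\langle D,D^y\rangle$. By \eqref{eq:commute}, $E$ commutes with $E^r$ for $r\in R\sm\langle y\rangle$. As $R$ is a $2$-group, we may choose such an $r$ that commutes with $y$.

Let $t\in D$ with $\omega_n(t)\notin\langle y\rangle$. Applying $\sigma$ to $[D,D^{\omega_n(t)}]=1$ gives $[R,R^t]=1$. Hence $[y,t]=y^{-1}y^t$ commutes with $r$. As it lies in $E$, it lies in $E\cap E^r$, and so in the centre $Z(E)$. These elements $t$ generate $D$, so $E=DZ(E)$. Thus $E$ is nilpotent and generated by finitely many $2$-elements, which makes it a finite $2$-group. Its $R$-conjugates coincide or commute, so $Q$ is a finite $2$-group too.

Now suppose that $|R|=2$. Since $\ker\omega_n\leq K_0$, the group $Q$ is generated by the images of $y$ and of any $c\in D\sm\ker\omega_n$, and both images have order at most two. As $G_{n+1}$ is residually a finite $2$-group, it suffices to choose $c$ so that $yc\in G_{n+1}$ has finite order.

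Because $|D|>2$, we have $\ker\omega_n\neq1$. By (Ker) there is a least $m>n$ with $U=\omega_m(\ker\omega_n)\neq1$. For $n\leq k<m$ we have $\ker\omega_k=\ker\omega_n$ and $|R_{k+1}|=2$. The subgroup $U$ has index at most two in $R_{m+1}$, and $\omega_m(D\sm\ker\omega_n)=y_{m+1}U$. If $U=R_{m+1}$, put $r=e$. Otherwise let $r$ be any element of $y_{m+1}U$ other than $y_{m+1}$. In both cases $y_{m+1}\notin\langle r\rangle$; in the second case this is because $y_{m+1}$ is not a square. Choose $c\in D\sm\ker\omega_n$ with $\omega_m(c)=r$.

For $n<k\leq m$, both first-layer sections of $(y_kc)^2\in G_k$ are conjugate to $\omega_k(c)c\in G_{k+1}$. This element is $y_{k+1}c$ for $k<m$ and is $rc$ for $k=m$. If $r$ has order $l$, then every first-layer section of $(rc)^l$ is rooted or directed, since $e$ and $y_{m+1}$ lie in different orbits of $\langle r\rangle$. So $rc$ has finite order, and hence so does $yc$.
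\end{proof}

\begin{proposition}\label{prop:quotients}
For $n\geq n_0$, the group $G_n$ is branch, and each of its non-trivial normal subgroups has $p$-power index.
\end{proposition}

\begin{proof}
To simplify notation assume that $n=n_0=0$; if $n$ is odd, this replaces $d$ by $d^{-1}$. For $u$ in the $m$th layer, put $K_u=\rist_G(u)|_u\trianglelefteq G_m$. By Lemma~\ref{lem:rist} and induction, $K_u$ has $p$-power index. In particular $G$ is branch.

Let $1\neq N\trianglelefteq G$. We claim that $N^{(m)}=G_m$ for some $m$. We have
\[
|G_{m+1}:N^{(m+1)}|\leq|\St_{G_m}(1):N^{(m)}\cap\St_{G_m}(1)|\leq|G_m:N^{(m)}|.
\]
By Proposition~\ref{prop:normal}, these indices are finite and equal for all large $m$. Then each first-layer section map induces an injection from $\St_{G_m}(1)/(N^{(m)}\cap\St_{G_m}(1))$ to $G_{m+1}/N^{(m+1)}$. So $N^{(m)}$ contains every element of $\St_{G_m}(1)$ that has a trivial first-layer section.

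If $|R_m|\geq3$ for some large $m$, this applies to all $D_i$. Otherwise $s=1$, and it applies to the subgroups $\ker\omega_m$ for large $m$, in the notation of the previous proof. These are non-trivial and of index two in $D$, and by (Ker) they are not all equal. Since $D\cap N^{(m)}$ increases with $m$, in both cases $D\leq N^{(m)}$ for some $m$. Then $\St_{G_m}(1)\leq N^{(m)}$ and $N^{(m+1)}=G_{m+1}$. This proves the claim.

Let $N^{(m)}=G_m$, and let $u$ be in the $m$th layer. Then $N$ contains $[\rist_G(u),\st_N(u)]$, a subgroup of $\rist_G(u)$ with section $[K_u,G_m]$ at $u$. The group $G_m/[K_u,G_m]$ is a central extension of a finite $p$-group and is generated by finitely many $p$-elements. So it is a finite $p$-group. As this holds for every $u$ in the layer, $N$ has $p$-power index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
By Propositions~\ref{prop:proper} and~\ref{prop:quotients}, $G_{n_0}$ is a just-infinite branch group with the proper dense subgroup $H_{n_0}$. It remains to show the following: if $G_{n+1}$ is a just-infinite branch group with a proper dense subgroup $M$, then $G_n$ is also just-infinite and branch and has such a subgroup.

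For $y\in R_n\sm\{e\}$ put $N_y=\{g|_e\mid g\in\St_{G_n}(1),\ g|_y=1\}\trianglelefteq G_{n+1}$. Suppose that $N_y=1$. Then $g|_y\mapsto g|_e$ is a surjective endomorphism of the just-infinite group $G_{n+1}$, and hence an automorphism. For $1\neq t\in D$ it maps $\omega_{n,y}(t)$ to $t$. But $t$ fixes a point of the boundary, while a non-trivial rooted element does not. This contradicts (B2), so $N_y\neq1$.

By (B1), the commutator of two non-trivial normal subgroups of $G_{n+1}$ is non-trivial, and so has finite index. The group $K=\rist_{G_n}(e)|_e$ contains the iterated commutator of all the $N_y$. Hence $K$ has finite index, and $G_n$ is branch.

Let $1\neq N\trianglelefteq G_n$, and let $B$ be the commutator of $K$ with the first-layer projection of $N$. This projection is non-trivial by Proposition~\ref{prop:normal}, so $B$ has finite index in $G_{n+1}$. Since $N$ contains the direct product $B^{R_n}$, it has finite index in $G_n$. Moreover $MB=G_{n+1}$. Therefore the subgroup
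\[
M^*=\{g\in G_n\mid g|_x\in M\text{ for all }x\in R_n\}
\]
satisfies $M^*N=G_n$. So $M^*$ is dense, and it is proper because its projections lie in $M$.
\end{proof}

We conclude by constructing a periodic exceptional group.

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
Put $q=p^2$ if $p$ is odd and $q=8$ if $p=2$, and let $\lambda=1+p$. Then $\pm1$ and $\pm\lambda$ are four distinct units modulo $q$. Let
\[
D=\langle f_1,f_2,f_3,f_4\rangle\cong\mathrm C_q^4,\qquad
R_n=\begin{cases}\langle c\rangle\cong\mathrm C_q&\text{for even }n,\\ \langle a,b\rangle\cong\mathrm C_q^2&\text{for odd }n.\end{cases}
\]
We define $x_{n,i}$ and $\omega_{n,x_{n,i}}(f_i)$ by the following table, and put $\omega_{n,x}(f_i)=1$ for $x\neq x_{n,i}$.
\[
\begin{array}{ll|cccc}
&&i=1&i=2&i=3&i=4\\\hline
n\text{ even}&x_{n,i}&c&c^{-1}&c^{\lambda}&c^{-\lambda}\\
&\omega_{n,x_{n,i}}(f_i)&b&a&a^{-1}&b^{-1}\\\hline
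n\text{ odd}&x_{n,i}&a&b&b^{-1}&a^{-1}\\
&\omega_{n,x_{n,i}}(f_i)&c^{\lambda}&c^{-\lambda}&c&c^{-1}
\end{array}
\]
Conditions (Gen) and (Ker) hold. The table also shows that (E1) and (E2) hold for all $n\geq0$, with $D_i=\langle f_i\rangle$ and $d=f_1f_2f_3f_4$. By Theorem~\ref{thm:main}, the resulting spinal group $G$ is a just-infinite branch group outside $\MF$. Explicitly,
\[
H_0=\big\langle c,\ f_1^{cd},\ f_2^{c^{-1}d},\ f_3^{c^{\lambda}d},\ f_4^{c^{-\lambda}d}\big\rangle
\]
is a proper dense subgroup. Any maximal subgroup containing it has infinite index and is therefore not normal.

Suppose that $G$ is not periodic. Lemmas~\ref{lem:periodic} and~\ref{lem:tour} give tours $\gamma_n$ with $\gamma_{n+1}=\gamma_n'$ and monodromies $r_n\neq e$, for all large $n$. Let $t=f_1^{t_1}f_2^{t_2}f_3^{t_3}f_4^{t_4}$, with $t_i\in\Z/q\Z$, be the product of the values of their common directed segments. Since $D$ and all $R_n$ are abelian, Lemma~\ref{lem:tour} gives
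\[
r_{n+1}=\prod_{x\in\langle r_n\rangle\sm\{e\}}\omega_{n,x}(t).
\]
As $r_{n+1}\neq e$, the group $\langle r_n\rangle$ contains some $x_{n,i}$. So $\langle r_n\rangle=\langle c\rangle$ for even $n$, and $\langle r_n\rangle$ is $\langle a\rangle$ or $\langle b\rangle$ for odd $n$.

Let $n$ be even. Then $r_{n+1}=a^{t_2-t_3}b^{t_1-t_4}$. If this generates $\langle a\rangle$, then $t_1=t_4$ and $r_{n+2}=c^{\lambda t_1-t_4}=c^{pt_1}$. If it generates $\langle b\rangle$, then $t_2=t_3$ and $r_{n+2}=c^{t_3-\lambda t_2}=c^{-pt_2}$. In neither case does $r_{n+2}$ generate $\langle c\rangle$, a contradiction. So $G$ is periodic. Being residually a finite $p$-group, it is a $p$-group.

We have $G_2=G$, and all sections of elements of $R_0\cup D$ at even layers lie in $R_0\cup D$. Omitting the odd layers thus realises $G$ as a self-similar branch group over the alphabet $R_0\times R_1$, generated by a finite automaton. Alternatively, we can insert new layers according to the cosets of the terms of a composition series of each $R_n$. This realises $G$ as a branch group on the $p$-regular tree.
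\end{proof}

\end{document}
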